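# A short proof of the boundedness of solutions of a forced discontinuous oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** M-Seara, Silva and Villanueva proved that every solution of $\ddot x+\operatorname{sign}(x)=\varepsilon p(t)$ is bounded if $p$ is periodic and real analytic and $\varepsilon$ is small. We give a short, self-contained proof. Consecutive zeros of a solution satisfy an explicit variational recurrence, which becomes linear at infinity. We construct invariant curves of this recurrence from one energy estimate and Schauder's fixed point theorem, without quoting a KAM theorem or running an iterative scheme. The proof needs only that $p$ be of class $C^4$ and that the average of $\varepsilon p$ have modulus less than one. The latter condition is sharp.

## 1. Introduction

Littlewood [8] asked when all the solutions of a periodically forced oscillator $\ddot x+U'(x)=p(t)$ are bounded. Morris [11] obtained the first positive answer, for a cubic restoring force, and Dieckerhoff and Zehnder [2] treated polynomial forces with periodic coefficients. Both works trap the solutions inside invariant curves given by Moser's twist theorem [12]. Ortega later raised the question for bounded forces such as $\arctan x$. The introductions of [9, 15] describe the answers given by Li and by Wang.

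We consider the discontinuous model

$$\ddot x+\operatorname{sign}(x)=\varepsilon\,p(t),\tag{1}$$

where $\varepsilon\ge0$ and $p$ is $2\pi$-periodic with average $a_0$. Enguiça and Ortega [3] found infinitely many bounded solutions when $|\varepsilon a_0|<1$. For $a_0=0$, Novaes and Silva [15] showed that all solutions are bounded by writing down invariant tori explicitly. For arbitrary $a_0$, M-Seara, Silva and Villanueva [9] proved that, if $p$ is real analytic, there is $\varepsilon^*>0$ such that all solutions are bounded for $0\le\varepsilon<\varepsilon^*$. They solve for the impact times in complex domains, rescale the impact map near each large energy, and apply a KAM theorem which they prove by a quasi-Newton method.

Our purpose is to give a simpler proof of the theorem of [9], including the part that involves small divisors. It rests on two observations.

The first is that no impact time has to be computed if an arc of solution is described by its two endpoints. Matching consecutive arcs gives a recurrence with explicit generating functions. At speed $w$, these are quadratic up to an error $O(1/w)$, whatever the size of the forcing.

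The second is that invariant curves with a badly approximable rotation number follow from an a priori estimate. We add a viscosity term to the invariance equation, differentiate four times, and integrate by parts. The resulting bound does not depend on the viscosity, so Schauder's theorem and compactness give a solution.

Several ingredients come from earlier work. From [9] we take the use of time and energy as conjugate variables at the impacts, and the choice of frequencies that differ by multiples of $2\pi$. The relative velocity $\dot x-\dot q$ used below is constant on the curves where the tori of [15] meet $x=0$. Up to normalization, our generating functions are those of the bouncing ball [6, 10]. The viscous regularization is due to Moser [13, 14]. Identity (13) is a form of Jacobi's factorization of the second variation, which also underlies the Newton schemes of [7, 13, 16]. The idea of combining rotation numbers of constant type, Sobolev norms and a fixed point theorem is Herman's [5], and Alazard and Shao [1] have a fixed point approach to KAM theory based on paradifferential calculus. We have not seen the argument of Section 3 elsewhere.

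Section 2 states the results and deduces Theorem A from Proposition 1 and Theorem B. Section 3 proves Theorem B, and Section 4 proves Proposition 1.

## 2. Main results

As in [9], solutions are understood in Filippov's sense [4]. Since their acceleration is bounded, they extend to all of $\mathbb R$. We use only that a solution belongs to $C^1(\mathbb R)$ and satisfies (1) wherever it is nonzero. In particular, uniqueness is not needed.

**Theorem A.** *Let $p$ be $2\pi$-periodic and of class $C^4$, with average $a_0$. If $|\varepsilon a_0|<1$, then every solution of (1) satisfies*

$$\sup_{t\in\mathbb R}\big(|x(t)|+|\dot x(t)|\big)<\infty .$$

This contains [9, Theorem A], with $\varepsilon^*=1/|a_0|$, or with any $\varepsilon^*$ if $a_0=0$.

Fix $p$ and $\varepsilon$ as in the statement. Let $q\in C^6$ be the periodic function of zero average with $\ddot q=\varepsilon(p-a_0)$. For $\sigma=\pm1$, set

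$$g_\sigma=\frac{1-\sigma\varepsilon a_0}{2},\qquad m=\max|\dot q|,\qquad q[s,t]=\frac{q(t)-q(s)}{t-s}.$$

Then $0<g_\sigma<1$, $g_++g_-=1$ and $|q[s,t]|\le m$.

An *arc* of a solution $x$ is a connected component of $\{t:x(t)\ne0\}$. Its *sign* is the sign of $x$ on it. On an arc of sign $\sigma$, the function $\sigma(x-q)$ is bounded below and has constant second derivative $-2g_\sigma<0$. Hence the arc is a bounded interval $(s,t)$, on which $\sigma(x-q)$ is a parabola of mean slope $-\sigma q[s,t]$. Its slopes at $s$ and at $t$ are $A_\sigma(s,t)$ and $-B_\sigma(s,t)$, where

$$A_\sigma(s,t)=g_\sigma(t-s)-\sigma q[s,t],\qquad B_\sigma(s,t)=g_\sigma(t-s)+\sigma q[s,t].\tag{2}$$

In particular, $|\dot x|\ge g_\sigma(t-s)-2m$ at both endpoints. If $(r,s)$ and $(s,t)$ are adjacent arcs of signs $-\sigma$ and $\sigma$, the continuity of $\dot x$ at $s$ gives

$$B_{-\sigma}(r,s)=A_\sigma(s,t).\tag{3}$$

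We need one monotonicity property. For $t,t^*\neq s$, we have

$$\big|(t^*-s)\big(q[s,t^*]-q[s,t]\big)\big|=\big|q(t^*)-q(t)-(t^*-t)\,q[s,t]\big|\le2m\,|t^*-t| .$$

Since $q[\cdot,\cdot]$ is symmetric, it follows that, for all $r<s<t$,

$$\begin{aligned}
A_\sigma(s,t)>A_\sigma(s,t^*)&\iff t>t^*,&&\text{provided that } g_\sigma(t^*-s)>2m,\\
B_\sigma(r,s)>B_\sigma(r^*,s)&\iff r<r^*,&&\text{provided that } g_\sigma(s-r^*)>2m.
\end{aligned}\tag{4}$$

Next we put (3) in variational form. Given real numbers $\omega_\pm$, consider the strips

$$\Omega_\sigma=\{(s,t):|t-s-\omega_\sigma|\le1\}$$

and functions on them of the form

$$S_\sigma(s,t)=\frac{g_\sigma}{2}(t-s-\omega_\sigma)^2+R_\sigma(s,t),\qquad R_\sigma(s+2\pi,t+2\pi)=R_\sigma(s,t).\tag{5}$$

We write $\|R_\sigma\|_{C^6}$ for the largest supremum norm on $\Omega_\sigma$ of the partial derivatives of $R_\sigma$ of orders $0$ to $6$.

**Proposition 1.** *There is $C_0$, depending only on $\varepsilon p$, with the following property. Let $w>2+2m$ and $\omega_\sigma=w/g_\sigma$. Then there are functions $S_\pm$ of the form (5), with $\|R_\pm\|_{C^6}\le C_0/w$, such that for $(r,s)\in\Omega_{-\sigma}$ and $(s,t)\in\Omega_\sigma$ equation (3) is equivalent to*

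$$\partial_2S_{-\sigma}(r,s)+\partial_1S_\sigma(s,t)=0.\tag{6}$$

The proof is a direct computation, given in Section 4. The second ingredient is an invariant curve theorem for (6), proved in Section 3.

**Theorem B.** *Given $g_\pm\in(0,1)$, there is $\eta>0$ with the following property. Let $S_\pm$ be of the form (5) with $\|R_\pm\|_{C^6}\le\eta$, and suppose that $\omega=\omega_++\omega_-$ satisfies*

$$|e^{ik\omega}-1|\ge1/|k|\qquad\text{for all }k\in\mathbb Z\setminus\{0\}.\tag{7}$$

*Then there are $C^1$ functions $h_\sigma(\theta)=\theta+u_\sigma(\theta)$, with $u_\sigma$ $2\pi$-periodic and $|u_\sigma|,|u_\sigma'|\le1/2$, such that*

$$(r,s,t)=\big(h_{-\sigma}(\theta-\omega_{-\sigma}),\ h_\sigma(\theta),\ h_{-\sigma}(\theta+\omega_\sigma)\big)$$

*solves (6) for every $\theta\in\mathbb R$ and $\sigma=\pm1$.*

*Proof of Theorem A.* Let $x\not\equiv0$ be a solution and fix one of its arcs $J$. Take $w=2\pi g_+g_-(n+\sqrt2)$, with $n\in\mathbb N$ so large that $w>2+2m+|J|$ and $C_0/w\le\eta$. Put $\omega_\sigma=w/g_\sigma$, so that $\omega=2\pi(n+\sqrt2)$. If $k\ge1$ and $l$ is the integer nearest to $k\sqrt2$, then

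$$|e^{ik\omega}-1|\ge4\,|k\sqrt2-l|=\frac{4\,|2k^2-l^2|}{k\sqrt2+l}\ge\frac1k .$$

Thus (7) holds, and Theorem B applies to the functions of Proposition 1.

Define increasing homeomorphisms $F_\sigma$ of $\mathbb R$ by $F_\sigma(h_\sigma(\theta))=h_{-\sigma}(\theta+\omega_\sigma)$. The graph of $F_\sigma$ lies in $\Omega_\sigma$, and for every $s$ we have

$$g_\sigma\big(F_\sigma(s)-s\big)\ge w-1>2m+|J|,\qquad B_{-\sigma}\big(F_{-\sigma}^{-1}(s),s\big)=A_\sigma\big(s,F_\sigma(s)\big).\tag{8}$$

Call an arc $(s,t)$ of $x$, of sign $\sigma$, *long* if $t>F_\sigma(s)$. By (8), a long arc is longer than $J$, and $\dot x\neq0$ at its endpoints. It therefore has an adjacent arc of the opposite sign on each side.

Let $(r,s)$ and $(s,t)$ be adjacent arcs of signs $-\sigma$ and $\sigma$. Put $r^*=F_{-\sigma}^{-1}(s)$ and $t^*=F_\sigma(s)$. By (3), (4) and (8),

$$r<r^*\iff B_{-\sigma}(r,s)>B_{-\sigma}(r^*,s)\iff A_\sigma(s,t)>A_\sigma(s,t^*)\iff t>t^* .$$

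So one of the two arcs is long if and only if the other is.

If $x$ had a long arc, it would thus have a two-sided infinite chain of adjacent arcs, all longer than $J$. Their closures would cover $\mathbb R$, so $J$ would be one of them, which is absurd. Hence no arc is long, and every arc has length at most $\ell=\omega+1$.

On each arc, $\dot x$ vanishes somewhere and $|\ddot x|\le\kappa:=1+\varepsilon\max|p|$. Therefore $|\dot x|\le\kappa\ell$ and $|x|\le\kappa\ell^2$ on $\{x\ne0\}$, and by continuity on its closure. On the remaining open set, $x=\dot x=0$. $\square$

**Remark 1.** The condition $|\varepsilon a_0|<1$ is necessary. If it fails, then $g_\sigma\le0$ for some $\sigma$, and $x(t)=q(t)+\sigma(1+\max|q|+t-g_\sigma t^2)$ is an unbounded solution on $t\ge0$.

**Remark 2.** On the way to boundedness, the authors of [9] construct analytic invariant curves for general Diophantine frequencies. Theorem B gives less information about the curves, since boundedness does not require it.

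## 3. An energy estimate for invariant curves: Proof of Theorem B

We assume throughout that $\eta\le\frac12\min(g_+,g_-)$. The letter $C$ denotes constants that depend only on $g_\pm$.

**Notation.** Let $X=(\mathbb R/2\pi\mathbb Z)\times\{\pm1\}$, a union of two circles, with normalized Lebesgue measure. Integrals are over $X$, the $L^2$ norm is $\|\cdot\|$, and a prime denotes $\partial_\theta$. We regard the pairs $u_\pm$ and $g_\pm$ as functions $u$ and $g$ on $X$, and $R$ stands for $R_\sigma$ on the circle $\sigma$. Set

$$T(\theta,\sigma)=(\theta+\omega_\sigma,-\sigma),\qquad\delta v=v\circ T-v,\qquad\hat v=(v,\,v\circ T).$$

Composition with $T$ preserves integrals and commutes with $\partial_\theta$.

The small divisors enter only through the inequality

$$\Big|\int f\,\psi'\Big|\le2\,\|\delta f\|\,\|\psi''\|,\qquad f\in L^2(X),\quad \psi\in C^2(X).\tag{9}$$

To prove it, note that $T^2$ rotates each circle by $\omega$. By (7), the Fourier coefficients of $f$ on either circle satisfy $|f_k|\le|k|\,|(e^{ik\omega}-1)f_k|$ for $k\ne0$. Parseval's identity and the Cauchy–Schwarz inequality then bound the left side of (9) by $\|f\circ T^2-f\|\,\|\psi''\|$. Finally, $f\circ T^2-f=\delta f+(\delta f)\circ T$.

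Let $E$ be the space of real functions $u$ in the Sobolev space $H^3(X)$ with $\int u=0$, normed by

$$\|u\|_E^2=\|u'''\|^2+\|\delta u\|^2 .$$

If $u\in E$ has averages $\pm\mu$ on the two circles, then $\delta u$ has averages $\mp2\mu$. Hence this norm is equivalent to the $H^3$ norm, with absolute constants. Since $H^3$ embeds in $C^2$, we can fix an absolute constant $\rho\in(0,1]$ such that

$$|u|,\ |u'|,\ |u''|\le\tfrac12\qquad\text{for all } u\in\mathcal B:=\{u\in E:\|u\|_E\le\rho\}.$$

For $u\in\mathcal B$, put $z=(\theta,\theta+\omega_\sigma)+\hat u\in\Omega_\sigma$. By (5), $R$ and its derivatives evaluated at $z$ are functions on $X$. The equation in Theorem B reads

$$Lu+N(u)=0,\tag{10}$$

where

$$Lu=(g\,\delta u)\circ T^{-1}-g\,\delta u,\qquad N(u)=\big(\partial_2R(z)\big)\circ T^{-1}+\partial_1R(z).$$

**Lemma 2.** *Let $\nu>0$, $0\le\lambda\le1$ and $c\in\mathbb R$. If $u\in\mathcal B$ solves*

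$$-\nu u''+Lu+\lambda N(u)=c,\tag{11}$$

*then $c=0$ and $\|u\|_E^2\le C\sqrt\eta$.*

*Proof.* Since $u\in C^2$, equation (11) gives $u\in C^4$ and then $u\in C^6$. Put $\phi=1+u'\in[\frac12,\frac32]$, so that $z'=\hat\phi$. Differentiate (11) $j$ times, with $0\le j\le4$, multiply by $v\in C^1(X)$, and integrate:

$$\int\Big(\nu\,u^{(j+1)}v'+g\,\delta u^{(j)}\,\delta v+\lambda\,\big(\nabla R(z)\big)^{(j)}\cdot\hat v\Big)=\begin{cases}c\int v,&j=0,\\ 0,&j\ge1.\end{cases}\tag{12}$$

We use this identity for $j=0$, $1$ and $4$.

**The case $j=0$.** For $v=\phi$, the integrand is the derivative of the periodic function $\frac\nu2(u')^2+\frac g2(\delta u)^2+\lambda R(z)$. As $\int\phi=1$, we get $c=0$. The choice $v=u$ then gives $\|\delta u\|^2\le C\eta$.

**The case $j=1$.** Let $M$ be the Hessian matrix of $R$ at $z$, and consider the symmetric bilinear form

$$Q(y,v)=\int\big(\nu\,y'v'+g\,\delta y\,\delta v+\lambda\,M\hat y\cdot\hat v\big).$$

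Identity (12) says that $Q(\phi,v)=0$ for all $v$. Hence, for $f\in C^1(X)$,

$$\begin{aligned}
Q(\phi f,\phi f)&=Q(\phi f,\phi f)-Q(\phi,\phi f^2)\\
&=\int\Big(\nu\,\phi^2(f')^2+(g-\lambda M_{12})\,\phi\,(\phi\circ T)\,(\delta f)^2\Big)\ \ge\ \frac18\int g\,(\delta f)^2 .
\end{aligned}\tag{13}$$

The second equality holds pointwise for the integrands. Indeed, $((\phi f)')^2-\phi'(\phi f^2)'=\phi^2(f')^2$. In the other two terms the diagonal contributions cancel, and the mixed ones produce the factor $f^2-2f\,(f\circ T)+(f\circ T)^2=(\delta f)^2$. The inequality uses $|M_{12}|\le g/2$ and $\phi\ge1/2$.

**The case $j=4$.** Writing $V=\nabla R$, the chain rule gives

$$\big(V(z)\big)^{(4)}=Mz^{(4)}+4M'z'''+G,$$

where

$$G=3D^2V(z)[z'',z'']+6D^3V(z)[z',z',z'']+D^4V(z)[z',z',z',z'] .$$

Since $z'$ and $z''$ are bounded by absolute constants and $\|R\|_{C^6}\le\eta$, we have $|M''|\le C\eta$ and $|G'|\le C\eta\,(1+|z'''|)$. Also, $\|z'''\|^2=2\|u'''\|^2\le2$.

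Take $v=u^{(4)}$ in (12), so that $\hat v=z^{(4)}$. Because $M'$ is symmetric,

$$2M'z'''\cdot z^{(4)}=(M'z'''\cdot z''')'-M''z'''\cdot z''' .$$

An integration by parts therefore removes the fourth derivative:

$$\begin{aligned}
Q\big(u^{(4)},u^{(4)}\big)&=-\lambda\int(4M'z'''+G)\cdot z^{(4)}\\
&=\lambda\int(2M''z'''+G')\cdot z'''\ \le\ C\eta .
\end{aligned}\tag{14}$$

**Conclusion.** Let $f=u^{(4)}/\phi$. By (13) and (14), $\|\delta f\|\le C\sqrt\eta$. Let $\psi=\phi^2/2$, so that $\psi'=\phi u''$ and $\|\psi''\|=\|(u'')^2+\phi u'''\|\le2$. By (9),

$$\|u'''\|^2=-\int u^{(4)}u''=-\int f\,\psi'\le4\,\|\delta f\|\le C\sqrt\eta .$$

Together with $\|\delta u\|^2\le C\eta$, this proves the lemma. $\square$

*Proof of Theorem B.* Fix $\eta$ so small that the bound in Lemma 2 is less than $\rho^2$. This choice depends only on $g_\pm$.

Let $\nu>0$ and $L_\nu=-\nu\partial_\theta^2+L$. The operator $L$ commutes with translations in $\theta$, and $\int(Ly)\,v=\int g\,\delta y\,\delta v$. It therefore acts on the pair of $k$-th Fourier coefficients of a function as a nonnegative Hermitian $2\times2$ matrix. For $k\ne0$, the matrix of $L_\nu$ thus has an inverse of norm at most $1/(\nu k^2)$. On locally constant functions of zero integral, $L_\nu$ is multiplication by $2(g_++g_-)$. Consequently, on functions of zero integral, $L_\nu$ has a bounded inverse from $H^2$ to $H^4$.

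The map $N:\mathcal B\to C^2(X)$ is continuous and bounded, and $H^4$ embeds compactly in $H^3$. Hence

$$K(u)=-L_\nu^{-1}\Big(N(u)-\int N(u)\Big)$$

defines a continuous map $K:\mathcal B\to E$ with relatively compact image.

Schauder's theorem states that a continuous self-map of a closed ball of a Banach space has a fixed point if its image is relatively compact. Apply it to

$$u\longmapsto \frac{K(u)}{\max\{1,\ \|K(u)\|_E/\rho\}} .$$

We obtain $u\in\mathcal B$ and $\lambda\in(0,1]$ with $u=\lambda K(u)$, where $\lambda<1$ only if $\|u\|_E=\rho$. This $u$ solves (11) for some $c$. By Lemma 2, $c=0$ and $\|u\|_E<\rho$, so $\lambda=1$.

Thus, for every $\nu>0$, there is $u^\nu\in\mathcal B$ with

$$Lu^\nu+N(u^\nu)=\nu\,(u^\nu)'' .$$

The functions $u^\nu$ and their first two derivatives are bounded by $1/2$. By the Arzelà–Ascoli theorem, they converge in $C^1$ along some sequence $\nu\to0$. The limit solves (10) and satisfies $|u|,|u'|\le1/2$. $\square$

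## 4. The generating functions: Proof of Proposition 1

Fix $\sigma$ and write $g=g_\sigma$, $\xi=t-s-\omega_\sigma$ and $d=q[s,t]$. Define $S_\sigma$ by (5), with

$$R_\sigma(s,t)=\frac1w\left(\frac{g^2\xi^3}{6}-\sigma g\,\xi\,\big(q(s)+q(t)\big)+2\sigma g\int_s^tq(\tau)\,d\tau-\frac{\big(q(t)-q(s)\big)^2}{2(t-s)}\right).$$

This function has the periodicity required in (5). On $\Omega_\sigma$ we have $|\xi|\le1$ and $t-s\ge w-1\ge1$. Moreover, $q$ is periodic and of class $C^6$, and its primitives are bounded because its average is zero. Hence the expression in the large parentheses is bounded in $C^6$ independently of $w$, that is, $\|R_\sigma\|_{C^6}\le C_0/w$.

Since $g(t-s)=w+g\xi$, we have

$$A_\sigma=w+g\xi-\sigma d,\qquad B_\sigma=w+g\xi+\sigma d,\qquad g\,\big(q(t)-q(s)\big)=(w+g\xi)\,d .$$

Differentiating $S_\sigma$ gives

$$\begin{aligned}
w\,\partial_2S_\sigma&=wg\xi+\tfrac12g^2\xi^2+\sigma(w+g\xi)d+\tfrac12d^2-\sigma\dot q(t)\,(g\xi+\sigma d)\\
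&=\tfrac12\big(B_\sigma^2-w^2\big)-\sigma\dot q(t)\,(B_\sigma-w),\\[4pt]
-w\,\partial_1S_\sigma&=wg\xi+\tfrac12g^2\xi^2-\sigma(w+g\xi)d+\tfrac12d^2+\sigma\dot q(s)\,(g\xi-\sigma d)\\
&=\tfrac12\big(A_\sigma^2-w^2\big)+\sigma\dot q(s)\,(A_\sigma-w).
\end{aligned}$$

Now let $(r,s)\in\Omega_{-\sigma}$ and $(s,t)\in\Omega_\sigma$, and write $B=B_{-\sigma}(r,s)$ and $A=A_\sigma(s,t)$. Then

$$w\,\big(\partial_2S_{-\sigma}(r,s)+\partial_1S_\sigma(s,t)\big)=(B-A)\Big(\frac{A+B}{2}+\sigma\dot q(s)\Big).$$

As $A,B\ge w-1-m$, the last factor is at least $w-1-2m>0$. Therefore (6) holds if and only if $A=B$, which is (3). $\square$
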